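\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=3.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{dsfont}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Div}{div}
\newcommand{\Lm}{\mathcal{L}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\GSBV}{\mathrm{GSBV}}
\newcommand{\SBV}{\mathrm{SBV}}
\newcommand{\BV}{\mathrm{BV}}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{rem}{Remark}

\title[Sobolev approximation in $GSBV^p$ by trimmed means]{Sobolev approximation and the anisotropic Poincar\'e inequality in $GSBV^p$ by trimmed means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ginster and Gladbach proved that a $\GSBV^p$ function on a three-dimensional cylinder agrees, outside a set of controlled volume and lateral perimeter, with a function that is Sobolev on the cross-sections.
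We give a short proof in which this function is defined by one formula, a trimmed mean over discs of variable radius.
No ball construction, extension across the boundary or compactness theorem in $\GSBV$ is needed, and measurability can be read off from the formula.
If the energy may grow by a factor $1+C\lambda$, the bound on the exceptional set improves from order $e^{1/\lambda}$ to order $\lambda^{-3}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Poincar\'e inequality controls the distance of a Sobolev function from a constant by its gradient. A function with jumps can be far from every constant although its approximate gradient vanishes. De Giorgi, Carriero and Leaci \cite{DCL} showed that the inequality survives in $\SBV^p$ when the jump set is small, provided one discards an exceptional set of small volume.

Later work, motivated by Korn's inequality, controls the perimeter of this set too. It does so by finding a Sobolev function that agrees with the given one elsewhere. We refer to Conti, Focardi and Iurlano \cite{CFI} and Friedrich \cite{Fr} for the plane, and to Cagnetti, Chambolle and Scardia \cite{CCS}, who build on \cite{CCI}, for all dimensions.

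This paper concerns the anisotropic version due to Ginster and Gladbach \cite{GG}. Throughout, $S\subseteq\R^2$ is a bounded open set with Lipschitz boundary, $I\subseteq\R$ is a bounded open interval, $\Omega=I\times S$ and $p\in[1,\infty)$. We write $x=(x_1,x')$ and $\nabla'=(\partial_2,\partial_3)$. The jump set of $u\in\GSBV^p(\Omega)$, with normal $\nu=(\nu_1,\nu')$, is measured by
\[
h(u):=\int_{J_u}|\nu'|\,d\Hm^2 .
\]

\begin{prop}[{\cite[Proposition 1]{GG}}]\label{prop:poincare}
Let $S$ be connected. For every $u\in\GSBV^p(\Omega)$ there are a Borel set $\omega\subseteq I\times\R^2$ and a measurable function $a:I\to\R$ such that
\[
\int_{\Omega\setminus\omega}|u(x)-a(x_1)|^p\,dx\le C(p,S)\int_\Omega|\nabla'u|^p\,dx
\]
and, with $\omega_s:=\{x':(s,x')\in\omega\}$,
\begin{equation}\label{eq:omega}
\Lm^3(\omega)+\int_I\Per(\omega_s)\,ds\le C(S)\,h(u).
\end{equation}
\end{prop}

The estimate \eqref{eq:omega} contains the perimeter bound of \cite{GG}, since by Fubini's theorem
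\begin{equation}\label{eq:lateral}
\sup_{\varphi\in C^1_c(\Omega),\,|\varphi|\le1}\int_\omega\partial_i\varphi\,dx\le\int_I\Per(\omega_s)\,ds\qquad\text{for }i=2,3 .
\end{equation}
The proposition rests on the main theorem of \cite{GG}, which reads as follows.

\begin{theorem}[{\cite[Theorem 1]{GG}}]\label{thm:3d}
For every $u\in\GSBV^p(\Omega)$ there are a Borel set $\omega\subseteq I\times\R^2$ satisfying \eqref{eq:omega} and a function $w\in L^p(\Omega)$ such that $w=u$ on $\Omega\setminus\omega$, the distributional derivative $\nabla'w$ lies in $L^p$, and
\[
\int_\Omega|\nabla'w|^p\,dx\le C(p,S)\int_\Omega|\nabla'u|^p\,dx .
\]
\end{theorem}

To obtain Proposition \ref{prop:poincare}, let $a(x_1)$ be the mean of $w(x_1,\cdot)$ and integrate the Poincar\'e inequality of $W^{1,p}(S)$ over $x_1\in I$. The statements in \cite{GG} assume that $h(u)$ is small. This is the case of interest, but the proof does not require it. There is also a planar counterpart.

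\begin{theorem}[{\cite[Theorem 2]{GG}}]\label{thm:2d}
There is $\eta(S)>0$ such that every $u\in\GSBV^p(S)$ with $\Hm^1(J_u)\le\eta(S)$ agrees with some $w\in W^{1,p}(S)$ outside a bounded set $\omega\subseteq\R^2$, where
\[
\Per(\omega)\le C(S)\Hm^1(J_u),\qquad\int_S|\nabla w|^p\,dx\le C(p,S)\int_S|\nabla u|^p\,dx .
\]
\end{theorem}

Passing from Theorem \ref{thm:2d} to Theorem \ref{thm:3d} requires a construction that is measurable in $x_1$. The only earlier proof we know is that of Ginster and Gladbach. They extend $u$ to a larger cylinder, cover its jump set after an anisotropic rescaling, and run a ball construction for countably many balls in all slices. They then fill in finitely many cylinders at a well chosen time, estimate the remaining jumps, and pass to the limit.

We replace these steps by a formula. Away from $\partial S$, on each slice,
\[
w(x)=\text{the trimmed mean of $u$ on the disc }B(x,\rho(x)).
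\]
This is the mean of $u$ after the highest and the lowest fraction $\lambda$ of its values have been discarded. The point is that if a disc contains little jump, then the derivative of the trimmed mean with respect to the disc is controlled by $\nabla u$ alone (Lemma \ref{lem:mean}). The radius $\rho$ is an explicit Lipschitz function, large enough that every disc we use contains little jump. The exceptional set is $\{\rho>0\}$.

The ingredients have well-known origins. Truncating at two quantiles and absorbing the jump term is the device of \cite{DCL}, see also \cite[Theorem 4.14]{AFP}. Dyadic cubes are sorted by the amount of jump they contain in \cite{Fr,CCI}, and an energy factor close to one is obtained in \cite{CCI,CCS}. Our selection of squares is the Calder\'on--Zygmund stopping time. Mollifiers of variable radius go back to Burenkov, see \cite{Bu,HPR}. They are used for $\SBV$ functions in \cite{DFP}, and the change of variables by which we estimate them appears for instance in \cite{Li}. Near $\partial S$ we push the discs inwards as Ern and Guermond do \cite{EG}. Trimmed means are classical in statistics, and medians replace averages in the discrete convolutions of \cite{HKT}. What we add is Lemma \ref{lem:mean} and the resulting formula for $w$.

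After fixing notation, we give the planar construction in Section \ref{sec:2d} and apply it to the slices of $\Omega$ in Section \ref{sec:3d}. We do not repeat the application of Proposition \ref{prop:poincare} to Mumford--Shah functionals, for which see \cite[Section 4]{GG}.

\subsection{Notation}

The letter $C$ denotes constants that depend only on $S$, unless other arguments are displayed. We write $|A|$ for the area of $A\subseteq\R^2$ and $\Per(A)$ for its perimeter in $\R^2$. Functions are real-valued, and we always work with Borel representatives. For $a\le b$ the truncation of $u$ is $u_a^b:=\min\{\max\{u,a\},b\}$.

For a bounded open set $U\subseteq\R^n$, the space $\GSBV^p(U)$ consists of the functions $u$ whose truncations are locally in $\SBV$ and for which $\nabla u\in L^p(U)$ and $\Hm^{n-1}(J_u)<\infty$. The set $J_u$ is countably $\Hm^{n-1}$-rectifiable and
\begin{equation}\label{eq:Du}
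Du_a^b=\1_{\{a<u<b\}}\nabla u\,\Lm^n+[u_a^b]\,\nu\,\Hm^{n-1}|_{J_u},\qquad\big|[u_a^b]\big|\le b-a,
\end{equation}
see \cite[Section 4.5]{AFP}. From the theory of $\BV$ functions and rectifiable sets we use three further textbook facts, each recalled where it is needed: the Poincar\'e inequality on a disc, the coarea formula, and one-dimensional slicing.

The set $S$ has finitely many components, each with Lipschitz boundary. One may treat them separately and take the union of the exceptional sets, because area and perimeter are subadditive. In all proofs we therefore assume that $S$ is connected.

\section{Planar result: Proof of Theorem \ref{thm:2d}}\label{sec:2d}

We prove a more general statement, whose hypothesis passes easily to slices.

\begin{theorem}\label{thm:2dprecise}
Let $S$ be connected. There are $\lambda_0,\eta,C>0$, depending only on $S$, with the following property. Let $v:S\to\R$ be a Borel function, $0\le g\in L^p(S)$, and $\mu$ a Borel measure on $S$ such that
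\begin{equation}\label{eq:H}
v_a^b\in\BV(S)\quad\text{and}\quad|Dv_a^b|\le g\,\Lm^2+(b-a)\mu\qquad\text{for all }a\le b.
\end{equation}
If $0<\lambda\le\lambda_0$ and $\mu(S)\le\eta\lambda^3$, then \eqref{eq:rho} and \eqref{eq:w} below define a bounded open set $\omega\subseteq\R^2$ and a function $w\in W^{1,p}(S)$ with $w=v$ on $S\setminus\omega$ and
\begin{gather}
|\omega|+\Per(\omega)\le C\lambda^{-3}\mu(S),\qquad|\omega|\le\tfrac14|S|,\label{eq:omega2d}\\
\|\nabla w\|_{L^p(S)}\le(1+C\lambda)\|g\|_{L^p(S)}.\label{eq:energy2d}
\end{gather}
\end{theorem}

By \eqref{eq:Du}, Theorem \ref{thm:2d} is the case $v=u$, $g=|\nabla u|$, $\mu=\Hm^1|_{J_u}$ and $\lambda=\lambda_0$.

\subsection{Trimmed means}

Fix $\lambda\in(0,\frac14]$. Let $\psi:[0,1]\to[0,1]$ be $0$ on $[0,\lambda]$, be $1$ on $[1-\lambda,1]$, and be affine on $[\lambda,1-\lambda]$. Let $P$ be the uniform probability measure on the unit disc. The trimmed mean of a measurable function $f$ on this disc is
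\begin{equation}\label{eq:M}
M(f):=\int_\R\Big(\psi\big(P(f>t)\big)-\1_{\{t<0\}}\Big)\,dt .
\end{equation}
The integrand is bounded and vanishes for large $|t|$, so $f$ need not be integrable. For a constant $c$ we have $M(c)=c$. Since $\int_\R|\1_{\{f_1>t\}}-\1_{\{f_2>t\}}|\,dt=|f_1-f_2|$,
\begin{equation}\label{eq:M1}
|M(f_1)-M(f_2)|\le\frac1{1-2\lambda}\int|f_1-f_2|\,dP .
\end{equation}
Moreover, for $a\le b$,
\begin{equation}\label{eq:M2}
P(f<a)\le\lambda\ \text{ and }\ P(f>b)\le\lambda\quad\Longrightarrow\quad M(f)=M(f_a^b)\in[a,b].
\end{equation}
Indeed, for both $f$ and $f_a^b$ the term $\psi(\cdots)$ in \eqref{eq:M} is $1$ if $t<a$ and $0$ if $t\ge b$. For $a\le t<b$ the two functions have the same superlevel sets.

\begin{lemma}\label{lem:mean}
There is an absolute constant $c_0>0$ with the following property. Assume \eqref{eq:H}, and for discs $B(y,r)\subseteq S$ set $m(y,r):=M\big(z\mapsto v(y+rz)\big)$. If $B=B(y,r)$ satisfies $\overline B\subseteq S$ and $\mu(\overline B)\le c_0\lambda^2r$, then
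\[
\limsup_{(\tilde y,\tilde r)\to(y,r)}\frac{|m(\tilde y,\tilde r)-m(y,r)|}{|\tilde y-y|+|\tilde r-r|}\le\frac1{(1-\lambda)(1-2\lambda)}\fint_Bg\,dx .
\]
\end{lemma}

\begin{proof}
Choose quantiles $a\le b$ of $v$ on $B$ such that
\[
|B\cap\{v<a\}|\le\tfrac\lambda2|B|\le|B\cap\{v\le a\}|,\qquad|B\cap\{v>b\}|\le\tfrac\lambda2|B|\le|B\cap\{v\ge b\}| .
\]
The function $f:=v_a^b$ takes each of the values $a$ and $b$ on at least a fraction $\lambda/2$ of $B$. The Poincar\'e inequality in $\BV(B)$ \cite[Section 3.4]{AFP}, with its absolute constant $C_P$, therefore gives
\[
\tfrac\lambda2\,\pi r^2\,(b-a)\le\int_B\Big|f-\fint_Bf\Big|\,dx\le C_P\,r\,|Df|(B).
\]
With $c_0:=\pi/(2C_P)$ we get $(b-a)\mu(\overline B)\le\lambda|Df|(B)$. So the last term in \eqref{eq:H} can be absorbed:
\begin{equation}\label{eq:absorb}
(1-\lambda)\,|Df|(\overline B)\le\int_Bg\,dx .
\end{equation}

Now let $\delta:=|\tilde y-y|+|\tilde r-r|$ be small. Then each of $\{v<a\}$ and $\{v>b\}$ fills at most a fraction $\lambda$ of $B(\tilde y,\tilde r)$. By \eqref{eq:M2} we may replace $v$ by $f$ in both trimmed means, and \eqref{eq:M1} yields
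\[
(1-2\lambda)\,|m(\tilde y,\tilde r)-m(y,r)|\le\int|f(\tilde y+\tilde rz)-f(y+rz)|\,dP(z)\le\delta\,\frac{|Df|(B(y,r+2\delta))}{\pi(r-\delta)^2}.
\]
For smooth $f$ the last inequality follows by integrating $|\nabla f|$ along the segment from $y+rz$ to $\tilde y+\tilde rz$: its length is at most $\delta$, and the intermediate discs lie in $B(y,r+\delta)$ and have radius at least $r-\delta$. For $f\in\BV$ it follows by mollification. Divide by $\delta$, let $\delta\to0$ and use \eqref{eq:absorb}.
\end{proof}

\subsection{The choice of discs and the proof of Theorem \ref{thm:2dprecise}}

The following known fact, cf.\ \cite[Section 2.1]{EG}, keeps the discs inside $S$.

\begin{lemma}\label{lem:field}
There are $V\in C_c^\infty(\R^2;\R^2)$ and $r_0\in(0,1]$ such that $x+r(V(x)+z)\in S$ whenever $x\in S$, $0\le r\le r_0$ and $|z|\le1$.
\end{lemma}

\begin{proof}
By compactness there are finitely many open sets $U_j$ covering $\overline S$, vectors $e_j$ and $r_1>0$ such that $x+r(e_j+z)\in S$ for $x\in S\cap U_j$, $0\le r\le r_1$ and $|z|\le1$. Indeed, near an interior point take $e_j=0$. In coordinates in which $S$ is locally the region above a Lipschitz graph $\phi$, take $e_j=(0,1+\Lip\phi)$.

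Choose $0\le\chi_j\in C_c^\infty(U_j)$ with $\sum_j\chi_j=1$ on $\overline S$, and set $V:=\sum_j\chi_je_j$. The point $x+r(V(x)+z)$ is reached from $x$ by the successive steps $r\chi_j(x)(e_j+z)$. Let $r_0\le r_1$ be so small that their total length is less than every $\operatorname{dist}(\operatorname{supp}\chi_j,\R^2\setminus U_j)$. By induction the $j$-th step, if nonzero, starts in $S\cap U_j$ and hence ends in $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2dprecise}]
Set
\[
L:=1+\|V\|_\infty+\Lip V,\qquad\lambda_0:=\frac1{4L},\qquad\eta:=\frac{c_0r_0}{72},\qquad\kappa:=\frac{c_0\lambda^2}{18}.
\]
Extend $\mu$ by zero to $\R^2$. Call a half-open dyadic square $Q$, with centre $x_Q$ and side $\ell_Q$, \emph{heavy} if $\mu(Q)>\kappa\ell_Q$. With $\sup\emptyset=0$, define
\begin{gather}
\rho(x):=\sup_{Q\text{ heavy}}\big(2\ell_Q-\lambda|x-x_Q|\big)_+,\qquad\omega:=\{x\in\R^2:\rho(x)>0\},\label{eq:rho}\\
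w(x):=M\Big(z\mapsto v\big(x+\rho(x)(V(x)+z)\big)\Big)\qquad\text{for }x\in S.\label{eq:w}
\end{gather}

\emph{Step 1: The exceptional set.}
The set $\omega$ is the union of the discs $B_Q:=B(x_Q,2\ell_Q/\lambda)$ over all heavy $Q$. Heavy squares have bounded size, and $Q\subseteq\tilde Q$ implies $B_Q\subseteq B_{\tilde Q}$. So it suffices to take the maximal heavy squares. These are disjoint, and hence the radii of their discs add up to
\[
R\le\frac{2\mu(S)}{\kappa\lambda}=\frac{36\,\mu(S)}{c_0\lambda^3}\le\frac{r_0}2 .
\]
Thus $\omega$ is bounded, $\Per(\omega)\le2\pi R$ and $|\omega|\le\pi R^2$. This gives \eqref{eq:omega2d}, because $S$ contains a disc of radius $r_0$ by Lemma \ref{lem:field}. The function $\rho$ is $\lambda$-Lipschitz and $\rho\le\lambda R\le\lambda r_0$. In particular $w$ is well defined, and $w=v$ where $\rho=0$.

\emph{Step 2: The discs contain little jump.}
Let $x\in S$ and $0<r\le r_0$ with $r\ge\rho(x)$. We claim that Lemma \ref{lem:mean} applies to $B=B(x+rV(x),r)$. Lemma \ref{lem:field} gives $\overline B\subseteq S$. Let $\ell\in[r,2r)$ be a power of $2$. At most nine dyadic squares $Q$ of side $\ell$ meet $\overline B$. Each of them has $|x-x_Q|\le Lr+\ell\le2L\ell$, so that
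\[
2\ell-\lambda|x-x_Q|>\ell\ge\rho(x).
\]
By \eqref{eq:rho} none of them is heavy. Hence $\mu(\overline B)\le9\kappa\ell\le c_0\lambda^2r$, as claimed.

\emph{Step 3: The gradient estimate.}
For integers $k\ge1/(\lambda r_0)$ define $w_k$ by \eqref{eq:w} with $\rho_k:=\max\{\rho,1/k\}$ in place of $\rho$. For $|z|\le1$ put
\[
\Phi_z(x):=x+\rho_k(x)(V(x)+z),\qquad\text{so that}\qquad w_k(x)=m(\Phi_0(x),\rho_k(x)).
\]
Since $\rho_k\le\lambda$ and $\Lip\rho_k\le\lambda$, we have
\[
\Lip\Phi_0+\Lip\rho_k\le1+L\lambda,\qquad\Lip(\Phi_z-\mathrm{id})\le L\lambda\le\tfrac14 .
\]
The first bound, Step 2 and Lemma \ref{lem:mean} show that at every $x\in S$
\[
\limsup_{\tilde x\to x}\frac{|w_k(\tilde x)-w_k(x)|}{|\tilde x-x|}\le(1+C\lambda)\int g(\Phi_z(x))\,dP(z).
\]
The integral is a mean of $g$ over a disc of radius at least $1/k$, so it is bounded in $x$. Hence $w_k\in W^{1,\infty}(S)$, and the right-hand side bounds $|\nabla w_k|$ almost everywhere.

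By the second bound, $\Phi_z:S\to S$ is bi-Lipschitz onto its image, with Jacobian between $(1-L\lambda)^2$ and $(1+L\lambda)^2$. Jensen's inequality, Fubini's theorem and a change of variables give, for every Borel set $A\subseteq S$,
\begin{equation}\label{eq:local}
\int_A|\nabla w_k|^p\,dx\le(1+C\lambda)^p\sup_{|z|\le1}\int_{\Phi_z(A)}g^p\,dx,\qquad|\Phi_z(A)|\le2|A| .
\end{equation}
Thus $w_k$ satisfies \eqref{eq:energy2d}, and the sequence $|\nabla w_k|^p$ is equi-integrable.

\emph{Step 4: The limit $k\to\infty$.}
If $x\in S\cap\omega$, then $w_k(x)=w(x)$ for large $k$. Let $x\in S\setminus\omega$ be a point of approximate continuity of $v$, and let $\eps>0$. The disc that defines $w_k(x)$ has radius $1/k$ and lies in $B(x,L/k)$. For large $k$ the set $\{|v-v(x)|>\eps\}$ fills at most a fraction $\lambda$ of it, and then $|w_k(x)-v(x)|\le\eps$ by \eqref{eq:M2}. So $w_k\to w$ almost everywhere in $S$.

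By \eqref{eq:local} and the Poincar\'e inequality, $w_k-\fint_Sw_k$ is bounded in $W^{1,p}(S)$. A subsequence converges almost everywhere and weakly in $W^{1,p}(S)$; for $p=1$ this uses the equi-integrability and the Dunford--Pettis theorem. The limit differs from $w$ by a constant. Hence $w\in W^{1,p}(S)$, and \eqref{eq:energy2d} follows by lower semicontinuity.
\end{proof}

\section{Result on the cylinder: Proof of Theorem \ref{thm:3d}}\label{sec:3d}

Theorem \ref{thm:3d} is the case $\lambda=\lambda_0$ of the next statement.

\begin{theorem}\label{thm:3dprecise}
There are $\lambda_0,C>0$, depending only on $S$, with the following property. For all $u\in\GSBV^p(\Omega)$ and $0<\lambda\le\lambda_0$ there are a Borel set $\omega\subseteq I\times\R^2$ and $w\in L^p(\Omega)$ such that $w=u$ on $\Omega\setminus\omega$, $\nabla'w\in L^p(\Omega;\R^2)$, and
\begin{gather}
\Lm^3(\omega)+\int_I\Per(\omega_s)\,ds\le C\lambda^{-3}h(u),\label{eq:omega3d}\\
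\|\nabla'w\|_{L^p(\Omega)}\le(1+C\lambda)\|\nabla'u\|_{L^p(\Omega)}.\label{eq:energy3d}
\end{gather}
\end{theorem}

\begin{rem}
Given $T>0$, take $\lambda=\lambda_0e^{-T/3}$. The right-hand side of \eqref{eq:omega3d} becomes $Ce^Th(u)$, and
\[
\int_\Omega|\nabla'w|^p\,dx\le\big(1+C(p,S)e^{-T/3}\big)\int_\Omega|\nabla'u|^p\,dx .
\]
Since $e^{-T/3}\le3/T$, this contains the quantitative statement \cite[Theorem 4]{GG}, where the factor is $1+C(p,S)/T$. In the same way Theorem \ref{thm:2dprecise} gives \cite[Theorem 3]{GG}.
\end{rem}

\begin{rem}
We have corrected two slips in the statements of \cite{GG}. First, the directions in \eqref{eq:lateral} are printed as $i=1,2$ in Theorem 1 there. The intended ones are $i=2,3$, as in Theorem 4 there, from which it is deduced. Second, Proposition \ref{prop:poincare} needs $S$ to be connected, as locally constant functions show.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:3dprecise}]
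Let $\lambda_0,\eta,\kappa$ be as in Section \ref{sec:2d}.

\emph{Step 1: Almost every slice satisfies \eqref{eq:H}.}
Let $\mu_s$ be the restriction of $\Hm^1$ to $\{x':(s,x')\in J_u\}$. The tangential gradient of $x\mapsto x_1$ on $J_u$ has length $|\nu'|$. The coarea formula on rectifiable sets \cite[Theorem 2.93]{AFP} therefore states that for Borel functions $F\ge0$
\begin{equation}\label{eq:coarea}
\int_{J_u}F\,|\nu'|\,d\Hm^2=\int_I\int_SF(s,x')\,d\mu_s(x')\,ds,
\end{equation}
the inner integral being measurable in $s$. In particular $\int_I\mu_s(S)\,ds=h(u)$.

Fix $a\le b$ and $\varphi\in C^1_c(S;\R^2)$. Test the last two components of \eqref{eq:Du} with $\zeta(x_1)\varphi(x')$, where $0\le\zeta\in C_c^1(I)$ is arbitrary, and use \eqref{eq:coarea}. This gives, for almost every $s$,
\[
\int_Su_a^b(s,x')\Div\varphi\,dx'\le\int_S|\varphi|\,|\nabla'u(s,x')|\,dx'+(b-a)\int_S|\varphi|\,d\mu_s .
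\]
For almost every $s$ we also have $\mu_s(S)<\infty$ and $\nabla'u(s,\cdot)\in L^p$. Then both sides are continuous in $(a,b,\varphi)$, with the $C^1$ norm on $\varphi$. By separability, one null set of values $s$ serves for all $(a,b,\varphi)$. Outside it, \eqref{eq:H} holds with $v=u(s,\cdot)$, $g=|\nabla'u(s,\cdot)|$ and $\mu=\mu_s$.

\emph{Step 2: Definition of $\omega$ and $w$.}
Let $G$ be the set of those $s$ outside this null set for which $\mu_s(S)\le\eta\lambda^3$. After removing a further null set, $G$ is Borel and the countably many functions $s\mapsto\mu_s(Q)$, $Q$ dyadic, are Borel on $G$. By Markov's inequality,
\begin{equation}\label{eq:bad}
\Lm^1(I\setminus G)\le\eta^{-1}\lambda^{-3}h(u).
\end{equation}
For $s\in I\setminus G$ set $\omega_s:=S$ and $w(s,\cdot):=0$. For $s\in G$ use \eqref{eq:rho} and \eqref{eq:w}, that is,
\begin{gather*}
\rho(s,x'):=\sup_{Q\text{ dyadic}}\1_{\{\mu_s(Q)>\kappa\ell_Q\}}\big(2\ell_Q-\lambda|x'-x_Q|\big)_+,\qquad\omega_s:=\{\rho(s,\cdot)>0\},\\
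w(s,x'):=M\Big(z\mapsto u\big(s,\,x'+\rho(s,x')(V(x')+z)\big)\Big).
\end{gather*}
The supremum is countable, so $\rho$ and $\omega$ are Borel. By \eqref{eq:M} and Fubini's theorem, $w$ is Borel. The gradient $\nabla'w$, taken in each slice, is measurable on $\Omega$ too, as the almost everywhere limit of the gradients of mollifications of $w$ in $x'$.

Clearly $w=u$ on $\Omega\setminus\omega$. Integrating \eqref{eq:omega2d} over $G$ and using \eqref{eq:bad} gives \eqref{eq:omega3d}. Integrating the $p$-th power of \eqref{eq:energy2d} gives \eqref{eq:energy3d}.

\emph{Step 3: Integrability of $w$.}
We have not assumed $u\in L^p(\Omega)$, so this needs a short argument. By one-dimensional slicing \cite[Section 3.11]{AFP}, the following holds for almost every $x'\in S$. The functions $u_{-n}^n(\cdot,x')$, $n\in\N$, lie in $\SBV(I)$, they jump only in the finite set $\{s:(s,x')\in J_u\}$, and their approximate derivatives are bounded by $|\partial_1u(\cdot,x')|\in L^1(I)$. Their oscillation on each of the finitely many remaining intervals is thus bounded independently of $n$. So $u(\cdot,x')\in L^\infty(I)$.

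Consequently there are $K<\infty$ and $A\subseteq S$ with $|A|\ge\frac34|S|$ such that $|u|\le K$ almost everywhere on $I\times A$. For almost every $s\in G$ we then have $|w(s,\cdot)|\le K$ almost everywhere on $A\setminus\omega_s$. This set has area at least $\frac12|S|$ by \eqref{eq:omega2d}, so the Poincar\'e inequality gives
\[
\|w(s,\cdot)\|_{L^p(S)}\le C(p,S)\big(K+\|\nabla'w(s,\cdot)\|_{L^p(S)}\big).
\]
Hence $w\in L^p(\Omega)$. Finally, integration by parts in each slice and Fubini's theorem show that $\nabla'w$ is the distributional derivative of $w$ on $\Omega$.
\end{proof}

\end{document}
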